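\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optical feedback: proving and measuring\\ extensive spatiotemporal chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A liquid crystal light valve with optical feedback displays irregular textures, which have been identified as spatiotemporal chaos from one Lyapunov exponent and a Fourier spectrum. We prove that the standard model of this device is extensively chaotic under suitable illumination. For a periodic black-and-white mask with $N$ cells, every orbit in an open set has at least $N$ positive Lyapunov exponents, and the entropy is proportional to $N$. The same mask carries attractors with nearly the same largest exponent and Fourier peaks but $N$ times less entropy, so these two measurements cannot establish extensivity. We also prove, for any mask and filter, that the intensity at almost any single pixel yields the largest exponent, and yields all the positive exponents if they are simple.
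\end{abstract}

\section{Introduction}

Light fed back onto a nonlinear medium can organize itself into rolls, hexagons and localized spots. At stronger drive these patterns give way to states that are irregular in space and time \cite{Firth,Neubecker,Residori}. Such a state is called spatiotemporal, or extensive, chaos when its entropy and its number of positive Lyapunov exponents grow in proportion to the size of the system \cite{Ruelle,CH}.

In a liquid crystal light valve (LCLV) with a masked input beam, Clerc, Gonz\'alez-Cort\'es, Odent and Wilson estimated the largest Lyapunov exponent (LLE) along one line of the camera image. From its positive sign and the exponential decay of the Fourier spectrum they inferred spatiotemporal chaos rather than turbulence \cite{Source}. Related experiments have found chaotic localized states \cite{Verschueren}, extreme events \cite{Extreme} and, in other regimes, power-law spectra \cite{Aguilera1,Aguilera2}. Liu et al.\ stressed that a positive LLE does not imply extensivity, and computed whole Lyapunov spectra numerically for Kerr cavities \cite{Liu}. Proofs of space-time chaos exist for coupled maps \cite{BS}, a forced Swift--Hohenberg equation \cite{MZ} and a Ginzburg--Landau equation \cite{TZ}. The last two construct special families of multi-soliton solutions, not open sets of chaotic initial data. We know of no proof of extensive chaos for the LCLV.

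The projection onto a line also needs justification. Delay coordinates recover Lyapunov exponents for a typical observable \cite{Takens,Spiewak}, but a camera supplies one fixed kind of observable. Point values of analytic fields parametrize an attractor, but the number of points grows with its dimension \cite{FR}. Recovery of Lyapunov spectra from sparse sensors has been shown numerically \cite{Williams}.

This article addresses both issues within the standard model of the device. Theorem~\ref{pixel} shows that almost every line gives the true LLE, and that a few pixels give the whole positive spectrum. It holds for any mask and filter, including the square, channel and slit of \cite{Source}. Theorem~\ref{ext} proves extensive chaos, on an open set of initial data, for a designed mask. It also shows that the LLE and the Fourier peaks can miss the difference between extensive and low-dimensional chaos.

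\section{Model details}

Let $u(x,t)$, $x\in\R^2$, describe the phase imprinted by the liquid crystal. The feedback loop obeys \cite{Firth,Neubecker,Residori}
\begin{equation}\label{model}
\partial_tu=\cL u+g(I[u]),\qquad \cL=-1+\ell^2\nabla^2,\qquad I[u]=\big|h*(A\,f(u))\big|^2 .
\end{equation}
Time is measured in relaxation times. Lengths are measured in units of $(2|d|/k_0)^{1/2}$, where $d\ne0$ is the propagation distance and $k_0$ the optical wavenumber. The diffusion length is $\ell\ge0$, and $A$ is the amplitude transmitted by the mask. The kernel
\[
h=e^{is|x|^2}*\check P,\qquad s=\operatorname{sign}d,
\]
describes free propagation and a Fourier filter $P$, with inverse transform $\check P$. Both $A$ and $P$ are bounded and compactly supported. The functions $f,g$ are smooth, $f$ and its derivatives are bounded, and $g(0)=0$. The camera records the feedback intensity $I$.

The \emph{Kerr model} is
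\[
f(u)=c+e^{iu},\qquad g(I)=I,
\]
where $c\in\mathbb C$ is set by the polarizers. The opposite sign of the nonlinearity reduces to this one by $u\to-u$ and complex conjugation.

In the \emph{saturating valve}, the director tilt $\theta$ relaxes to $\Theta(V)=\frac\pi2(1-\sqrt{V_F/V})$ and imprints the phase $-\beta\cos^2\theta$. The voltage $V$ is a bias $V_0>V_F$ plus a multiple of the intensity. Put $\theta_0=\Theta(V_0)$, $\beta'=\beta\sin2\theta_0$ and $u=\beta'(\theta-\theta_0)$. After rescaling $A$ we obtain (\ref{model}) with
\[
f(u)=c+e^{-i\beta\cos^2(\theta_0+u/\beta')},\qquad
g(I)=\beta'\Big[\Theta\Big(V_0+\frac{I}{\beta'\Theta'(V_0)}\Big)-\theta_0\Big].
\]
As $\beta\to\infty$ with $\beta\cos^2\theta_0\in2\pi\mathbb Z$, these tend to the Kerr functions in $C^2$ on bounded sets.

The phase space is the Sobolev space $\cH=H^3(\R^2)$, whose elements are bounded with bounded gradient. The operator $F\mapsto h*(AF)$ is Hilbert--Schmidt and has band-limited range. Hence $u\mapsto g(I[u])$ is smooth, with relatively compact range and bounded, compact derivative. Equation (\ref{model}) therefore generates an asymptotically compact semiflow $\varphi_t$, and $D\varphi_t-e^{t\cL}$ is compact. A solution $\delta u$ of the linearized equation satisfies
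\begin{equation}\label{duhamel}
\|\delta u(t)\|_\cH\le e^{-t}\|\delta u(0)\|_\cH+C\int_0^te^{-(t-t')}\sup_{\operatorname{supp}A}|\delta u(t')|\,dt'.
\end{equation}
The corresponding variation $\delta I(\cdot,t)$ is band limited, and so real analytic in $x$.

\section{From a stationary to a chaotic cell}

We first show that finitely many illuminated points can sustain both a stationary and a chaotic state. Tuning a spatial profile to reproduce prescribed dynamics is the method of realization of vector fields \cite{Polacik,Vakulenko}. Here we may tune only the positions and the brightness of the points, and the coupling between them is reciprocal.

Call a finite-dimensional flow \emph{$(\lambda,\eta)$-bistable} if it has a linearly stable equilibrium $K_0$ and a compact, asymptotically stable invariant set $K_1$ of the following kind. Over $K_1$ there is a continuous invariant splitting $E^u\oplus E^c\oplus E^s$. The line $E^c$ is spanned by the vector field, and $E^s$ is uniformly contracted. The line $E^u$ is stretched in time $t$ by a factor between $C^{-1}e^{(1-\eta)\lambda t}$ and $Ce^{(1+\eta)\lambda t}$. We use two standard facts of hyperbolic theory \cite{KH}.
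\begin{itemize}
\item[(H1)] Bistability survives a $C^1$-small change of the vector field. The attractors stay nearby, and $\eta$ increases arbitrarily little.
\item[(H2)] It survives the addition of uniformly contracted directions, either normal to an invariant submanifold or as fibers of a skew product. The linearization then gains only a contracting block in triangular position.
\end{itemize}

Reciprocal networks are gradient systems for an indefinite metric \cite{BM,Smale}. The next lemma places a chaotic attractor in such a system. It uses Nash's theorem that every smooth Riemannian manifold embeds smoothly and isometrically in a Euclidean space \cite{Nash}. Tao used that theorem in a similar way for potential wells \cite{Tao}, and its extension to indefinite metrics is classical \cite{Greene}.

\begin{lemma}\label{net}
Let $\lambda_0=\ln\frac{3+\sqrt5}2$ and $\eta>0$. There are a matrix $Q=\operatorname{diag}(\pm1)$, vectors $U_1,\dots,U_J$ spanning $\R^D$, and real numbers $\gamma_j\ne0$ such that
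\begin{equation}\label{network}
\dot z=-z+Q\sum_j\gamma_jU_j\sin(U_j\cdot z)
\end{equation}
is $(\lambda_0,\eta)$-bistable, with $|U_j\cdot z|<\eta$ on $K_0\cup K_1$. The vectors come in pairs $\pm U$ with equal coefficients.
\end{lemma}

\begin{proof}
Let $X$ generate the unit-time suspension of the cat map on a closed three-manifold $\Sigma$. This is an Anosov flow with expansion rate $\lambda_0$. Take a Riemannian metric $\mathfrak g_0$ with $|X|=1$, and put $\alpha=\mathfrak g_0(X,\cdot)$. On $M=\Sigma\times(-1,1)$, with last coordinate $r$, define
\[
\mathfrak g=\mathfrak g_0+(r-1)\,\alpha\otimes\alpha+\alpha\otimes dr+dr\otimes\alpha .
\]
This form is positive definite on $\ker\alpha\cap T\Sigma$. On the orthogonal plane spanned by $X$ and $\partial_r$ its determinant is $-1$, so it is nondegenerate. Substitution gives $\mathfrak g(X-r\partial_r,\cdot)=dr$. Thus $X-r\partial_r$ is the gradient of $r$, and its flow contracts onto $\Sigma\times\{0\}$.

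Choose an embedding $\iota_2$ of $\Sigma\times[-1,1]$ in a Euclidean space. Dilate it until the sum of $\mathfrak g$ and the metric induced by $\iota_2$ is positive definite, and let $\iota_1$ be a Nash embedding of that sum. Then $\iota=(\iota_1,\iota_2)$ embeds $(M,\mathfrak g)$ isometrically in $\R^D$ with the form $\langle z,z'\rangle=z\cdot Qz'$. Here $Q=1$ on the first factor and $Q=-1$ on the second.

Since $\mathfrak g$ is nondegenerate, each point near $\iota(\Sigma\times\{0\})$ has a unique local representation $z=\iota(y)+\mathbf n$ with $\mathbf n$ normal for $\langle\,,\rangle$. Set
\[
\Psi(z)=r(y)-\tfrac12\Gamma\langle\mathbf n,\mathbf n\rangle .
\]
The gradient for $\langle\,,\rangle$ is $Q\nabla$. The gradient of the first term equals $X-r\partial_r$ on $\iota(M)$. That of the second is $-\Gamma\mathbf n$, because $d\langle\mathbf n,\mathbf n\rangle=2\langle\mathbf n,dz\rangle$. For large $\Gamma$ the normal directions are uniformly contracted. Near a point $z_0$ outside this neighborhood, set $\Psi=-\frac12\langle z-z_0,z-z_0\rangle$. By (H2), $\dot z=Q\nabla\Psi$ is $(\lambda_0,0)$-bistable.

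Translate both attractors into the half-space $z_1>0$. Near them write $Q\nabla\Psi=-z+Q\nabla\Phi$, with $\Phi=\Psi+\frac12z\cdot Qz$, and extend $\Phi$ to a smooth even function. For any $\varepsilon>0$, the functions $\cos(U\cdot z)$ with $|U|<\varepsilon$ span a $C^2$-dense subspace of the even functions on a given ball. Indeed, their derivatives in $U$ at $U=0$ give all even monomials. Approximate $\Phi$ by $-\sum_j\gamma_j\cos(U_j\cdot z)$, sharing each coefficient equally between $\pm U$. Add pairs with tiny coefficients if the vectors do not span. The lemma follows from (H1).
\end{proof}

Consider now the Kerr model without a filter, illuminated at points $y_0=0,y_1,\dots,y_J$ with weights $a_j>0$. Its feedback is
\[
I_0[u](x)=\Big|\sum_{j=0}^Ja_je^{is|x-y_j|^2}f(u(y_j))\Big|^2 .
\]
The terms in $|x|^2$ cancel. Hence $I_0[u]$ lies in the finite-dimensional space $\cV$ of fringe patterns
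\begin{equation}\label{fringes}
Z(x)=\bar Z+\re\sum_{j\ge1}\zeta_je^{-2isx\cdot y_j}+\re\sum_{1\le j<k}\omega_{jk}e^{-2isx\cdot(y_j-y_k)} .
\end{equation}
The operator $\cL$ preserves $\cV$, so $F(Z)=\cL Z+I_0[Z]$ is a vector field on $\cV$.

\begin{proposition}\label{cell}
For any $\ell\ge0$, $s=\pm1$, $c\in\mathbb C$ and $\eta>0$, there are collinear points $y_j$, weights $a_j$ and a rate $\lambda>0$ such that $F$ is $(\lambda,\eta)$-bistable. Moreover, there are constants $\zeta_j^*\ne0$ such that, on $K_0\cup K_1$,
\[
|\zeta_j/\zeta_j^*-1|<\eta,\qquad \sum|\omega_{jk}|<\eta\min_j|\zeta_j^*| .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{net} with $\eta/2$, and put $R_{ij}=U_i\cdot QU_j$. For $j\ge1$ take $y_j=(\sqrt\tau\rho_j,0)$, with algebraically independent $\rho_j>1$ close to $1$. The wavevectors in (\ref{fringes}) are then distinct, even up to sign. Write
\[
p_j=s|y_j|^2,\quad q_{ij}=2s\,y_i\cdot y_j,\quad \mu_j=1+4\ell^2|y_j|^2,\quad f_j=f(Z(y_j)).
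\]
In the coordinates $\zeta$, $\omega$ and $u_0=Z(0)$, the equation $\dot Z=F(Z)$ reads
\begin{equation}\label{exact}
\begin{aligned}
\dot\zeta_j&=-\mu_j\zeta_j+2a_0a_je^{ip_j}f_j\bar f_0,\\
\dot\omega_{jk}&=-\mu_{jk}\omega_{jk}+2a_ja_ke^{i(p_j-p_k)}f_j\bar f_k,\\
\dot u_0&=-u_0+a_0^2|f_0|^2+\mathcal R .
\end{aligned}
\end{equation}
Here $\mu_{jk}=1+4\ell^2|y_j-y_k|^2$ and
\[
\mathcal R=\sum_{j\ge1}a_j^2|f_j|^2+\re\sum(\dot\zeta_j+\zeta_j)+\re\sum(\dot\omega_{jk}+\omega_{jk}).
\]
The phase differences are
\[
v_i=Z(y_i)-u_0=\re\sum_j\zeta_j(e^{-iq_{ij}}-1)+\text{a linear function of }\omega .
\]
We reach (\ref{exact}) from (\ref{network}) in three steps.

\emph{Step 1: fringe amplitudes.} Let $G(v)=1+|c|^2+(1+i|c|)(e^{iv}-1)$, and consider
\begin{equation}\label{ideal}
\dot{\hat\zeta}_j=-\hat\zeta_j+\gamma_jG(v_j),\qquad v_i=\sum_jR_{ij}\im\hat\zeta_j .
\end{equation}
The linear map $z=Q\sum_jU_j\im\hat\zeta_j$ is onto $\R^D$, and $v_i=U_i\cdot z$. We have $\im G(v)=\sin v+|c|(\cos v-1)$, and the even term cancels between $U$ and $-U$. Hence $z$ obeys (\ref{network}). The fibers contract at rate $1$, so (\ref{ideal}) is bistable by (H2). On its attractors $\hat\zeta_j$ is a time average of $\gamma_jG(v_j)$. It therefore differs from $\gamma_jG(0)$ by a relative error below $\eta/2$.

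\emph{Step 2: positions.} Let $\mu=1+4\ell^2\tau$. Fix the products $2a_0a_j=\mu|\gamma_j|/\delta$, with $\delta$ small, and consider
\begin{equation}\label{limit}
\dot\zeta_j=-\mu_j\zeta_j+2a_0a_je^{ip_j}G(v_j),\qquad \dot\omega_{jk}=-\mu_{jk}\omega_{jk}.
\end{equation}
The subspace $\omega=0$ is invariant and attracting. On it, with $\hat\zeta=\delta\zeta$ and time $\mu t$, the system becomes
\begin{equation}\label{scaled}
\dot{\hat\zeta}_j=-\frac{\mu_j}\mu\hat\zeta_j+|\gamma_j|e^{ip_j}G(v_j),\qquad
v_i=\re\sum_j\hat\zeta_j\,\frac{e^{-iq_{ij}}-1}\delta .
\end{equation}
The ratio $\mu_j/\mu$ lies between $1$ and $\rho_j^2$ for every $\tau$. The numbers $\rho_j^2$ and $2\rho_i\rho_j$, $i<j$, are rationally independent. By Kronecker's theorem there is a $\tau>0$ such that, modulo $2\pi$ and with errors below $\delta^2$,
\[
p_j=\arg\gamma_j+\tfrac12\delta R_{jj},\qquad q_{ij}=\delta R_{ij}\quad(i<j).
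\]
Since $\arg\gamma_j\in\{0,\pi\}$, we also have $q_{jj}=2p_j=\delta R_{jj}+O(\delta^2)$ modulo $2\pi$. As $\delta\to0$ and $\rho_j\to1$, system (\ref{scaled}) thus tends to (\ref{ideal}) in $C^1$ on compact sets. By (H1) and (H2), we can fix $\delta$, $\rho_j$ and $\tau$ so that (\ref{limit}) is bistable with rate $\lambda=\mu\lambda_0$.

\emph{Step 3: a bright reference point.} Choose $u_*$ with $\bar ce^{iu_*}=i|c|$. Then $f(u_*+v)\overline{f(u_*)}=G(v)$. Let $a_0\to\infty$ along $a_0^2(1+|c|^2)\in u_*+2\pi\mathbb Z$, keeping the products $a_0a_j$ fixed. Then $a_ja_k=O(a_0^{-2})$ for $j,k\ge1$. With $u_0=a_0^2(1+|c|^2)+\xi$, the last equation of (\ref{exact}) is
\[
\dot\xi=-\xi-2|c|a_0^2\sin\xi+\mathcal R ,
\]
and $\mathcal R$ is smooth in $(\xi,\zeta,\omega,a_0^{-2})$.

If $c=0$, then $f_j\bar f_k$ does not involve $\xi$. The equations for $(\zeta,\omega)$ are closed and tend to (\ref{limit}) in $C^1$, and $\xi$ is a contracted fiber. If $c\ne0$, then $\xi=0$ is a normally attracting critical manifold for the small parameter $a_0^{-2}$. Fenichel's theorem \cite{Fenichel} gives, over any compact set, an attracting locally invariant manifold $\xi=O(a_0^{-2})$ whose flow tends to (\ref{limit}) in $C^1$.

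In both cases (H1) and (H2) make $F$ bistable for large $a_0$. The amplitude bounds follow from Step 1, with $\zeta_j^*=\gamma_jG(0)/\delta$, because all later changes are arbitrarily small.
\end{proof}

\section{Quantifying the dynamics}

For a linear map $B$, define the singular values
\[
\sigma_k(B)=\sup_{\dim E=k}\ \inf_{v\in E,\ \|v\|=1}\|Bv\| .
\]
The Lyapunov exponents of an orbit are $\chi_k=\lim_{t\to\infty}t^{-1}\ln\sigma_k(D\varphi_t)$, and $\chi_1$ is the LLE. Where a limit may fail to exist, our bounds hold for both the upper and the lower limit.

An experiment does not see $D\varphi_t$. Pixels $x_1,\dots,x_m$ see only the record
\[
\cM_t:\ \delta u(0)\longmapsto\big(\delta I(x_j,\cdot)\big)_{j\le m}\in L^2([0,t];\R^m).
\]
The next theorem says that this record is enough. Its proof is an ergodic version of the eigenvector test for observability \cite{Hautus}.

\begin{theorem}\label{pixel}
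Consider (\ref{model}) with any mask, filter and response. Let $\nu$ be an ergodic invariant measure of $\varphi_1$ whose positive exponents are $\chi_1\ge\dots\ge\chi_{k_+}>0$, with $k_+\ge1$. For Lebesgue-almost every $(x_1,\dots,x_m)$ and $\nu$-almost every initial state:
\begin{itemize}
\item[(a)] $t^{-1}\ln\sigma_1(\cM_t)\to\chi_1$, already for $m=1$.
\item[(b)] If no positive exponent has multiplicity above $m$, then $t^{-1}\ln\sigma_k(\cM_t)\to\chi_k$ for all $k\le k_+$. For $k>k_+$ the upper limit is at most $0$.
\end{itemize}
\end{theorem}

\begin{proof}
Pass to the natural extension, whose points are complete orbits. The derivative of $\varphi_1$ is bounded, and differs by a compact operator from one of norm at most $e^{-1}$. The semi-invertible Oseledets theorem \cite{GQ} then gives a measurable equivariant splitting $\cH=E_1\oplus\dots\oplus E_r\oplus E_0$. Each $E_i$, $i\ge1$, is finite dimensional and carries one positive exponent, and vectors in $E_0$ have growth rate at most $0$.

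Put $E_+=E_1\oplus\dots\oplus E_r$. On $E_+$ the cocycle is invertible. Its log-determinant is bounded above and has a finite time average, so the inverse is log-integrable. The two-sided, finite-dimensional Oseledets theorem therefore applies on $E_+$.

\emph{Upper bounds.} Omit from the splitting the spaces with exponent above $\max(\chi_k,0)$. What remains has codimension less than $k$. By uniform boundedness, $D\varphi_t$ has norm at most $C_\varepsilon e^{(\max(\chi_k,0)+\varepsilon)t}$ on it. Since $|\delta I|\le C\|\delta u\|_\cH$, all the upper bounds follow.

\emph{Each Oseledets space is seen.} Call $v$ \emph{unseen} if $\cM_tv=0$ for all $t$. Let $0\ne v\in E_i$, $i\ge1$. Its variation $\delta I$ cannot vanish for all $x$ and $t$, since then $\delta u=e^{t\cL}v$ would decay. At some time, $\delta I(\cdot,t)$ is thus a nonzero analytic function, and almost every pixel sees $v$.

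It follows that almost every added pixel lowers the dimension of the unseen part of $E_i$, until that dimension is zero. By Fubini's theorem, for almost every $(x_1,\dots,x_m)$ the unseen part of $E_i$ has dimension at most $\max(\dim E_i-m,0)$, almost surely.

\emph{Combinations are seen.} Let $\mathcal N$ be the unseen part of $E_+$. The map $D\varphi_1$ sends it injectively into the unseen part at the next time. Hence $\dim\mathcal N$ is almost surely constant, and $\mathcal N$ is an invariant subbundle. Oseledets spaces are characterized by their forward and backward growth rates, so the Oseledets spaces of $\mathcal N$ lie in the $E_i$. Under the hypothesis of (b) they vanish, and $\mathcal N=0$.

\emph{Lower bounds.} In case (b) there are now $t_0,\delta>0$ and a set of positive measure on which $\|\cM_{t_0}v\|\ge\delta\|v\|$ for all $v\in E_+$. Let $t'$ be the last integer time before $t-t_0$ at which the orbit visits this set. Birkhoff's theorem gives $t'/t\to1$. For $v$ in the sum of the spaces with exponent at least $\chi_k$,
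\[
\|\cM_tv\|\ge\delta\|D\varphi_{t'}v\|\ge e^{\chi_kt-o(t)}\|v\|
\]
uniformly in $v$. This sum has dimension at least $k$, which proves (b).

For (a), use instead a set of positive measure on which $\cM_{t_0}$ has norm at least $\delta$ on the top space $E_1$. Pull a maximizing vector back from time $t'$ and apply the same estimate.
\end{proof}

Almost every line of the image contains a pixel for which (a) holds. This justifies the projected diagrams of \cite{Source}, in the limit of small perturbations and long records. The multiplicity condition in (b) cannot be dropped. At a steady state with $m+1$ independent eigenvectors for one positive eigenvalue, any $m$ pixels miss a combination of them.

We now tile the mask with copies of the cell. Weakly coupled hyperbolic units are the classical route to space-time chaos \cite{BS}. The estimates below carry it out for the optical field, uniformly in the number of cells. Write $h_{\rm top}$ for the topological entropy per unit time.

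\begin{theorem}\label{ext}
In the Kerr model, fix $\ell_0\ge0$, $s=\pm1$, $c\in\mathbb C$ and $0<\eta<1$. Fix also a smooth compactly supported $P_1$ with $P_1(0)=1$. There are $\lambda,\epsilon,\kappa_0>0$ and a cell mask $A_{\rm cell}$, equal to one constant on finitely many discs and to zero elsewhere, with the following property.

For each $\kappa\ge\kappa_0$ there are $L_0,b_0>0$ such that the statements below hold whenever $|\ell-\ell_0|<\epsilon$, $P(k)=P_1(k/\kappa)$ and
\[
A(x)=\sum_{n\in\Lambda}A_{\rm cell}(x-n)+b(x).
\]
Here $\Lambda$ is any nonempty finite subset of $L\mathbb Z^2$ with $L\ge L_0$, and $b$ is any compactly supported background with $|b|\le b_0$.

To each subset $S\subset\Lambda$ belongs a nonempty, open, forward invariant set $\cB_S\subset\cH$ with a compact attractor $\cA_S$. These sets are disjoint, and:
\begin{itemize}
\item[(i)] Along every orbit in $\cB_S$, the first $|S|$ exponents lie in $[(1-\eta)\lambda,(1+\eta)\lambda]$. The next $|S|$ lie in $[-\eta\lambda,\eta\lambda]$, and all others are negative.
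\item[(ii)] $(1-\eta)\lambda|S|\le h_{\rm top}(\cA_S)\le(1+\eta)\lambda|S|$.
\item[(iii)] For $u\in\cB_S$, on the unit disc around any $n\in\Lambda$,
\[
\Big|u(n+x)-\bar Z-\re\sum_j\zeta_je^{-2isx\cdot y_j}\Big|\le\eta\min_j|\zeta_j^*|
\]
for some $\bar Z$ and $\zeta_j$ with $|\zeta_j/\zeta_j^*-1|\le\eta$. The $y_j$ and $\zeta_j^*$ do not depend on $u$, $n$ or $S$.
\end{itemize}
The same holds for all $(f,g)$ sufficiently close to the Kerr functions in $C^2$ on a certain bounded range. No threshold depends on $\Lambda$ or $S$.
\end{theorem}

\begin{proof}
Take $F$ from Proposition~\ref{cell}, with $\ell_0$ and $\eta/4$. Put $W(x)=8(\ell_0+1)^2+|x|^2$ and
\[
\|\phi\|_W=\sup_x\frac{|\phi|+|\nabla\phi|}W,\qquad u_n=u(n+\cdot),\qquad \|u\|_*=\max_{n\in\Lambda}\|u_n\|_W .
\]
For $\ell\le\ell_0+1$ we have $e^{t\cL}W=e^{-t}(W+4\ell^2t)\le e^{-t/2}W$. So $e^{t\cL}$ contracts $\|\cdot\|_W$ by $e^{-t/2}$. We give $\cV$ the same norm.

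\emph{Step 1: the cells almost decouple.} Write
\[
\partial_tu_n=\cL u_n+I_0[u_n]+e_n[u].
\]
We claim that, for any $\epsilon>0$ and on any given ball of $\|\cdot\|_*$, the parameters can be chosen so that
\begin{equation}\label{small}
\|e_n[u]\|_W\le\epsilon^2,\qquad \|De_n[u]\phi\|_W\le\epsilon^2\|\phi\|_*
\end{equation}
for all $\Lambda$ and $n$.

The kernel is $e^{is|x|^2}$ convolved with the approximate identity $\kappa^2\check P_1(\kappa x)$. Hence $|h|\le C$ and $|\nabla h|\le C(1+|x|)$ uniformly in $\kappa\ge1$, and $h\to e^{is|x|^2}$ in $C^1_{\rm loc}$ as $\kappa\to\infty$. Let $A_{\rm cell}$ equal $A_0$ on discs of area $a_j/A_0$ centered at the $y_j$. For $\|\phi\|_*\le1$, the functions $f(u)$ and $f'(u)\phi$ are uniformly Lipschitz on these discs.

As $\kappa,A_0\to\infty$, the field radiated by cell $n$ and its variation therefore converge in $C^1_{\rm loc}$ to those of the points. The corresponding intensities and their variations are $O(1)$, with gradients $O(1+|x|)=o(W)$. So they converge in $\|\cdot\|_W$. This fixes $A_0$ and $\kappa_0$.

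For fixed $\kappa$, the kernel $h$ is a Schwartz function. The field of the other cells and its variation are then bounded in $C^1(\R^2)$. Near cell $n$ they tend to zero in $C^1_{\rm loc}$ as $L\to\infty$. Both statements are uniform in $\Lambda$, and since $W\to\infty$ their contribution to (\ref{small}) tends to zero. The background adds $O(b_0)$ to the field and its gradient. It adds $O(b_0W)$ to their variations, because $|\phi(n+y)|\le W(y)\|\phi\|_*$. This proves the claim.

\emph{Step 2: trapping.} Attach to each cell a variable $Z_n\in\cV$ solving $\dot Z_n=\cL Z_n+I_0[u_n]$, and put $r_n=u_n-Z_n$. Then
\begin{equation}\label{lift}
\dot Z_n=F(Z_n)+O(\|r_n\|_W+|\ell-\ell_0|),\qquad \partial_tr_n=\cL r_n+e_n[u].
\end{equation}
Let $\cU_0,\cU_1$ be small neighborhoods of $K_0,K_1$ with disjoint closures, given by sublevel sets of a smooth Lyapunov function. Consider the states $(u,Z)$ with
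\[
Z_n\in\cU_1\ \ (n\in S),\qquad Z_n\in\cU_0\ \ (n\notin S),\qquad \|r_n\|_W<\epsilon\ \ (n\in\Lambda).
\]
For small $\epsilon$, (\ref{small}) and (\ref{lift}) map this set strictly into itself. Let $\cB_S$ be its projection on $u$. These sets are open, and disjoint for small $\epsilon$. By asymptotic compactness, the bounded complete orbits of the lifted set form a compact attractor. Its projection is $\cA_S$.

To see that $\cB_S$ is nonempty, take a smooth cutoff $\psi$ equal to $1$ for $|x|\le1/4$ and to $0$ for $|x|\ge1/2$. Put
\[
(\cJ Z)(x)=\sum_n\psi\Big(\frac{x-n}L\Big)Z_n(x-n).
\]
Elements of $\cV$ are bounded with bounded gradient, so
\begin{equation}\label{glue}
\|(\cJ Z)_n-Z_n\|_W\le CL^{-2}\max_{n'}\|Z_{n'}\|_W .
\end{equation}
We take $L_0^{-2}\ll\epsilon$. Statement (iii) follows from Proposition~\ref{cell} when $\cU_0$, $\cU_1$ and $\epsilon$ are small.

\emph{Step 3: cones.} Extend the splitting $E^u\oplus E^c\oplus E^s$ continuously to a neighborhood of $K_1$, and take $E^s=\cV$ near $K_0$. Normalize $E^c$ so that the flow preserves length along it on $K_1$. An \emph{increment} $w=(\delta Z_n,\delta r_n)_n$ is a tangent vector of the lifted system, or a difference of two lifted solutions. Define
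\begin{gather*}
w^u=\max_n|\delta Z_n^u|,\qquad w^c=\max_n|\delta Z_n^c|,\\
w^s=\max_n\max\big(|\delta Z_n^s|,\ \epsilon^{-1}\|\delta r_n\|_W\big),\qquad |w|=\max(w^u,w^c,w^s).
\end{gather*}
For a difference, the splitting is taken along the first solution.

Fix a small $\vartheta\le1/10$, then a large time $T$, and put $B_\pm=e^{(1\pm\eta/2)\lambda T}$. On $K_0\cup K_1$, the time-$T$ flow of $F$ stretches $E^u$ by a factor in $[B_-,B_+]$ and contracts $E^s$ by at least $\vartheta$. We also require $e^{-T/2}\le\vartheta$ and $B_-\ge2$.

Tangent vectors, and differences of size at most $\varepsilon_0$ at the start of a step, obey during that step
\[
\delta\dot Z_n=DF(Z_n)\delta Z_n+O(\epsilon+\varepsilon_0)|w|,\qquad
\partial_t\delta r_n=\cL\,\delta r_n+O(\epsilon^2)|w|.
\]
Shrink $\cU_0,\cU_1$, and then $\epsilon,\varepsilon_0$. By continuity and Gronwall's inequality, the image $\tilde w$ after time $T$ satisfies
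\begin{equation}\label{cone}
\begin{gathered}
B_-w^u-\vartheta|w|\le\tilde w^u\le B_+w^u+\vartheta|w|,\\
|\tilde w^c-w^c|\le\vartheta|w|,\qquad \tilde w^s\le2\vartheta|w| .
\end{gathered}
\end{equation}
Other cells enter the estimate for cell $n$ only through $|w|$, so these choices do not depend on $\Lambda$. The parameters in Step 1 are chosen after $\epsilon$.

By (\ref{cone}), the cones
\[
\mathcal C_1=\{w^u=|w|\},\qquad \mathcal C_2=\{\max(w^u,w^c)=|w|\}
\]
are forward invariant. In one step $|w|$ is multiplied by at least $B_--\vartheta$ in $\mathcal C_1$, and by at least $1-\vartheta$ in $\mathcal C_2$. The factor is always at most $B_++\vartheta$. It is at most $1+\vartheta$ if the image lies outside $\mathcal C_1$, and at most $2\vartheta$ if it lies outside $\mathcal C_2$. In either cone $\|\delta r_n\|_W\le\epsilon|w|$, so $\|\delta u\|_*$ is comparable with $|w|$.

\emph{Step 4: exponents.} Consider the increments with $\delta u=\cJ\delta Z$ and $\delta Z_n\in E^u$ for every $n$. By (\ref{glue}) they form a subspace of dimension $|S|$ inside $\mathcal C_1$. Using $E^u\oplus E^c$ gives one of dimension $2|S|$ inside $\mathcal C_2$. Since $\|\cdot\|_*\le C\|\cdot\|_\cH$, for $S\ne\emptyset$ we obtain
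\[
T\chi_{|S|}\ge\ln(B_--\vartheta),\qquad T\chi_{2|S|}\ge\ln(1-\vartheta).
\]

For upper bounds, lift any $\delta u$ by setting $\delta Z=0$ initially. Every subspace of dimension $|S|+1$ contains a nonzero vector with $w^u=0$ after $j$ steps. By invariance, its nonzero images at the earlier steps lie outside $\mathcal C_1$. So it grows by at most $1+\vartheta$ per step. The same argument applies to $\mathcal C_2$ in dimension $2|S|+1$. Inequality (\ref{duhamel}) transfers these bounds to $\cH$:
\[
T\chi_1\le\ln(B_++\vartheta),\qquad T\chi_{|S|+1}\le\ln(1+\vartheta),\qquad T\chi_{2|S|+1}\le\max(\ln2\vartheta,-T).
\]
For large $T$ this is (i).

\emph{Step 5: entropy.} Through a lifted point, take a small $|S|$-dimensional cube in the first subspace of Step 4. The difference of any two of its points lies in $\mathcal C_1$. It stays there, and grows by at least $B_--\vartheta$ per step, until it exceeds $\varepsilon_0$. At that step the two fields are a fixed distance apart.

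A grid of spacing $C(B_--\vartheta)^{-j}$ thus gives at least $C'(B_--\vartheta)^{j|S|}$ orbits that separate within $j$ steps. The forward orbit of the cube has compact closure, and all invariant measures on that closure live on $\cA_S$. The variational principle gives
\[
h_{\rm top}(\cA_S)\ge |S|\,T^{-1}\ln(B_--\vartheta).
\]

For the upper bound use the fixed norm $\max_n\max(\|\delta Z_n\|_W,\epsilon^{-1}\|\delta r_n\|_W)$. It induces the usual topology on the compact lifted attractor. It is equivalent to $|w|$, with constants independent of $\vartheta$, $T$ and $\Lambda$.

By (\ref{cone}), a subset of small diameter $\varepsilon$ is mapped into a box. The box has $|S|$ sides of length $CB_+\varepsilon$, another $|S|$ sides of length $C\varepsilon$, and width $C\vartheta\varepsilon$ in all remaining components. If $\vartheta$ is small enough, the image is covered by $(C''B_+)^{|S|}$ sets of diameter $\varepsilon$, with $C''$ independent of $T$ and $\Lambda$. Iteration bounds the entropy of the lifted attractor, and hence of its projection, by $|S|\,T^{-1}\ln(C''B_+)$. For large $T$ this proves (ii).

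\emph{Step 6: other responses.} The intensity is bounded independently of $\Lambda$. By the maximum principle we may therefore intersect $\cB_S$ with a forward invariant set $\sup|u|<C$. There, a $C^2$-small change of $f$ and $g$ adds to $e_n$ a term that is estimated like the background in Step 1. So (\ref{small}) persists, and Steps 2--5 are unchanged.
\end{proof}

The last statement of the theorem covers the saturating valve with large $\beta$ and $\beta\cos^2\theta_0\in2\pi\mathbb Z$. For a given valve and a given smooth physical aperture with $P(0)\ne0$, increasing $|d|$ sends $\ell\to0$ and $\kappa\to\infty$. The case $\ell_0=0$ thus covers every sufficiently long propagation distance. Taking $\Lambda$ to be a row or a square gives the one- and two-dimensional geometries.

With $N$ cells and $S=\Lambda$, there are between $N$ and $2N$ positive exponents. The entropy per unit area is at least $(1-\eta)\lambda/L^2$, for every $N$. This is extensive chaos, and it occurs for all initial data in an open set.

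Compare this state with one for which $|S|=1$. By (i) their LLEs agree to relative order $\eta$. By (iii) so do their Fourier peaks in every cell. In the Kerr model both attractors are band limited, so neither has a power-law tail. Yet their entropies differ by a factor close to $N$. Theorem~\ref{pixel} tells them apart: for each ergodic measure, the record of $2N$ typical pixels has between $|S|$ and $2|S|$ exponentially growing singular values.

\section{Conclusions}

The standard model of the LCLV with optical feedback has robust, attracting, extensive chaos, and an intensity mask is enough to produce it. A positive LLE and a spectrum without a power-law tail do not certify this property, because one mask supports extensive and non-extensive states that share both features. The number of positive exponents does distinguish them. For any mask, that number is contained in the intensity record of finitely many typical pixels, and one pixel suffices when the exponents are simple.

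The results have limits. Theorem~\ref{ext} needs a wide filter and weakly coupled cells, and its proof gives no practical values for the size or brightness of a cell. It does not decide whether the textures seen under uniform illumination in \cite{Source} are extensive. Theorem~\ref{pixel} applies to that configuration, but it gives no error bound for finite, noisy records.

\end{document}
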